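\documentclass[12pt]{amsart}
\usepackage{times}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\ChSpin}{\Ch^{\mathrm{spin}}}
\newcommand{\Sym}[1]{\mathfrak{S}_{#1}}
\newcommand{\hook}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\subjclass[2020]{20C30 (Primary); 20C25, 05E05 (Secondary)}
\keywords{characters of the symmetric groups, spin characters, character
bounds, Thoma parameters, Stanley character formula}

\title[Characters, cycle by cycle]{Characters, cycle by cycle:\\
linear and spin representations\\ of the symmetric groups}
\author{Claude}
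\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Vershik and Kerov, an irreducible character ratio of a large
symmetric group at a \emph{fixed} permutation is close to a product, over the
cycles, of power sums of the Frobenius coordinates. We prove an upper bound of
this form for \emph{all} Young diagrams and \emph{all} permutations. The bound
has a free weight for each Frobenius coordinate, which accounts for the limited
number of cycles that a row can hold. On diagrams with rows of different orders
of magnitude it can gain a power of $n$ per cycle over bounds in terms of the
longest row. We prove the same bound for spin characters. As an application we
determine the $L^q$ norms, $q\geq 2$, of every irreducible linear character up
to a factor $e^{O(n)}$.
\end{abstract}

\maketitle

\section{Introduction}

There are two kinds of results about the size of the characters of large
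symmetric groups. \emph{Limit theorems} take into account every long row of the
Young diagram and every cycle of the permutation, but the permutation must move
few points. \emph{Uniform bounds} allow any permutation, but they usually see the
diagram through a single number, such as its longest row or its dimension.

In this paper we prove an inequality which is as detailed as the limit theorems
and has the range of the uniform bounds. We prove it for linear characters, in
a form which passes to spin characters through the doubling identity of
Matsumoto and \'Sniady \cite{MS}.

\subsection{Notation}

For partitions $\lambda,\pi$ of $n$, let $\chi^\lambda(\pi)$ be the irreducible
character of $\Sym{n}$ on the cycle type $\pi$. We write $\ell(\pi)$ for the
number of parts, $\|\pi\|=n-\ell(\pi)$, and $f^{\lambda/\mu}$ for the number of
standard tableaux of shape $\lambda/\mu$. For a strict partition $\xi$ and an
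odd partition $\pi$ (one with only odd parts), $\phi^\xi(\pi)$ is the irreducible
spin character, with the conventions of \cite[Section 2]{MS}.

Suppose that $\lambda$ has $d$ diagonal boxes, so $d\leq\sqrt n$. Put
$a_i=\lambda_i-i$ and $b_i=\lambda'_i-i$ for $i\leq d$. We call the $2d$ numbers
$a_i+\frac12$, $b_i+\frac12$ the \emph{coordinates} of $\lambda$. Their sum is
$n$. Each belongs to a row or a column which meets the diagonal.

\subsection{Earlier results}

For a fixed permutation, the asymptotics of the character ratio
$\chi^\lambda(\pi)/\chi^\lambda(1^n)$ were found by Vershik and Kerov \cite{VK}
for diagrams with rows or columns of order $n$. Biane \cite{Biane} found them
for \emph{balanced} diagrams, those with $\lambda_1,\lambda_1'=O(\sqrt n)$.

After the work of Roichman \cite{Roichman} and of Rattan and \'Sniady \cite{RS},
F\'eray and \'Sniady \cite{FS} proved the uniform bound
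\begin{equation}\label{eq:FS}
\left|\frac{\chi^\lambda(\pi)}{\chi^\lambda(1^n)}\right|\leq
\left(\frac{a\max(\lambda_1,\lambda_1',\|\pi\|)}{n}\right)^{\|\pi\|}
\end{equation}
with an absolute constant $a$. Its spin version is \cite[Corollary 1.5]{MS}.
Moore and Russell conjectured (see \cite{RS}) that for balanced diagrams the
term $\|\pi\|$ can be dropped from the maximum. After a partial result
\cite{T25}, Teyssier \cite{T26} recently proved a uniform bound which settles
this conjecture. Another line of work bounds characters by powers of the
dimension or in terms of the level of the representation \cite{LS,LM,OTT}.

\subsection{The main result 1. Linear characters}

\begin{theorem}[The main result for linear characters]\label{thm:linear}
For every $\eps>0$ there is a constant $C$ with the following property. Let
$\lambda$ and $\pi$ be partitions of $n$, let $(c_i)$ be the coordinates of
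$\lambda$, and let $(w_i)$ be arbitrary positive numbers. Then
\begin{equation}\label{eq:main}
\left|\frac{\chi^\lambda(\pi)}{\chi^\lambda(1^n)}\right|\leq
C\prod_i w_i^{-c_i}\ \prod_{k\in\pi}\ \sum_i \frac{c_i}{n}\,w_i^{k}
\left(\frac{(1+\eps)c_i}{n}+\frac{C}{\sqrt n}\right)^{k-1}.
\end{equation}
The second product runs over all parts of $\pi$, including those equal to $1$.
\end{theorem}

The choice $w_i=1$ gives the following simpler statement, after a change of
$\eps$ and $C$.

\begin{corollary}\label{cor:thoma}
For every $\eps>0$ there is $C$ such that, for all $\lambda,\pi\vdash n$,
\[
\left|\frac{\chi^\lambda(\pi)}{\chi^\lambda(1^n)}\right|\leq
C\prod_{k\in\pi,\ k\geq2}\left[(1+\eps)^{k-1}\sum_i\Big(\frac{c_i}{n}\Big)^k
+\Big(\frac{C}{\sqrt n}\Big)^{k-1}\right].
\]
\end{corollary}

The sum $\sum_i(c_i/n)^k$ is roughly the probability that $k$ random boxes lie
in one arm or one leg of $\lambda$. A product of such sums describes boxes drawn
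\emph{with} replacement. The weights in \eqref{eq:main} are the exponential tilt
in the Chernoff bound for boxes drawn \emph{without} replacement. They express
the fact that a row can be used up.

For balanced diagrams Corollary~\ref{cor:thoma} is the Moore--Russell bound,
already proved in \cite{T26}. What is new is the dependence on the whole shape.

\begin{example}
Let $\lambda$ consist of a row of length $n^\alpha$ and a balanced diagram, where
$\frac12<\alpha<1$. Let the permutation be a product of $m=n^\beta$ disjoint
transpositions. Even without the term $\|\pi\|$ in the maximum, \eqref{eq:FS}
would give only $(Cn^{\alpha-1})^m$. Corollary~\ref{cor:thoma} gives
\[ \big(C\max(n^{2\alpha-2},n^{-1/2})\big)^m. \]
If $\beta>\alpha$, we give the first row the weight $n^{1/2-\alpha}$, at a cost
of $e^{o(m)}$. Then \eqref{eq:main} gives $(Cn^{-1/2})^m$ for large $n$, as if
the long row were absent.
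\end{example}

\subsection{The main result 2. Spin characters}

\begin{theorem}[The main result for spin characters]\label{thm:spin}
For every $\eps>0$ there is $C$ with the following property. Let $\xi$ be a
strict partition of $n$, let $\pi$ be an odd partition of $n$, and let $(w_i)$
be positive numbers. Then
\[
\left|\frac{\phi^\xi(\pi)}{\phi^\xi(1^n)}\right|\leq
\frac{C}{2^{\|\pi\|/2}}\prod_i w_i^{-\xi_i}\ \prod_{k\in\pi}\ \sum_i
\frac{\xi_i}{n}\,w_i^{k}
\left(\frac{(1+\eps)\xi_i}{n}+\frac{C}{\sqrt n}\right)^{k-1}.
\]
\end{theorem}

In Section~\ref{sec:generating} we reduce both theorems to one inequality for
Schur functions, whose proof is completed in Section~\ref{sec:proof}.

\subsection{Sharpness}

Individual character values may vanish, so there is no matching pointwise lower
bound. The main results are sharp in the following ways.

\subsubsection{Fixed permutations}
Suppose that the normalized coordinates converge. If we let $n\to\infty$ and
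then $\eps\to0$, the factor of an odd cycle in Corollary~\ref{cor:thoma} tends
to its factor in the exact limit found in \cite{VK}. Theorem~\ref{thm:spin}
matches the spin characters of the infinite symmetric group \cite{Nazarov} in
the same way. The order $n^{-1/2}$ of the remaining term is attained on balanced
diagrams \cite{Biane}.

\subsubsection{Arbitrary permutations}
Let $\pi\vdash n$ and $x_1\geq\dots\geq x_N>0$. We have
$p_\pi(x)=\sum_\lambda\chi^\lambda(\pi)s_\lambda(x)$, where
$s_\lambda(x)\leq x^\lambda s_\lambda(1^N)$ and
$\sum_\lambda s_\lambda(1^N)\leq\binom{n+N^2}{n}$. Also
$f^\lambda\leq\prod_i(n/\lambda_i)^{\lambda_i}$. Hence some $\lambda$ with at
most $N$ rows satisfies
\[
\left|\frac{\chi^\lambda(\pi)}{\chi^\lambda(1^n)}\right|\geq
\binom{n+N^2}{n}^{-1}\prod_i\Big(\frac{nx_i}{\lambda_i}\Big)^{-\lambda_i}
\prod_{k\in\pi}\sum_i x_i^k .
\]
Apart from the binomial coefficient, which is $e^{o(n)}$ for $N=o(\sqrt n)$,
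this is the right-hand side of \eqref{eq:main} without its error terms, with
the rows as coordinates and with $w_i=nx_i/\lambda_i$.

\subsubsection{Arbitrary diagrams}
For every $\lambda$, the bound \eqref{eq:main} is attained in $L^q$ up to a
factor $e^{O(n)}$. This is the content of the next result.

\subsection{Application: norms of characters and tensor squares}

Let $\|\cdot\|_q$ be the $L^q$ norm for the uniform probability measure on
$\Sym{n}$. Lifshitz and Marmor \cite[Problem 1.12]{LM} asked for the best
estimate of $\|\chi^\lambda\|_q$. We answer up to an exponential factor.

\begin{corollary}\label{cor:norms}
There is an absolute constant $C$ such that for all $\lambda\vdash n$ and
$q\geq2$
\[
\max_{\mu\subseteq\lambda}\frac{f^{\lambda/\mu}}{n^{|\lambda/\mu|/q}}
\ \leq\ \|\chi^\lambda\|_q\ \leq\
C^n\max_{\mu\subseteq\lambda}\frac{f^{\lambda/\mu}}{n^{|\lambda/\mu|/q}}.
\]
\end{corollary}

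The proof is given in Section~\ref{sec:norms}. The Kronecker coefficients
satisfy $\sum_\nu g(\lambda,\lambda,\nu)^2=\|\chi^\lambda\|_4^4$. Thus the
largest multiplicity in any tensor square is
\[
\max_\nu g(\lambda,\lambda,\nu)=e^{O(n)}\max_{\mu\subseteq\lambda}\
(f^{\lambda/\mu})^2\,n^{-|\lambda/\mu|/2}.
\]

\subsection{Open problem: removing $\eps$}

We do not know whether the main results hold with $\eps=0$. Because of the
factor $(1+\eps)^{\|\pi\|}$ they say little when one row or column contains
$n-o(n)$ boxes. For such diagrams the bounds of \cite{LS,LM,OTT} should be used.

\subsection{Structure of the paper}

Section~\ref{sec:generating} introduces a generating polynomial $Z_\lambda$ of
the character values and states the key inequality, Theorem~\ref{thm:key}. In
Section~\ref{sec:zeros} we use the Stanley character formula to find a polydisc
on which $Z_\lambda$ has no zeros. This controls the rows and columns which are
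far from being used up. Section~\ref{sec:peel} shows how to remove the others.
Section~\ref{sec:unweighted} combines the two tools into a bound without
weights, and Section~\ref{sec:proof} adds the weights. Section~\ref{sec:norms}
proves Corollary~\ref{cor:norms}.

We always assume that $\eps\leq1$ and $n\geq1$. Implied constants are absolute
unless a subscript says otherwise.

\section{Generating polynomials of characters}\label{sec:generating}

\subsection{Normalized characters}

For a partition $\pi$ of $K\leq n=|\lambda|$ put
\[
\Ch_\pi(\lambda)=\frac{n!}{(n-K)!}\,
\frac{\chi^\lambda(\pi\cup1^{n-K})}{\chi^\lambda(1^n)},
\]
and put $\Ch_\pi(\lambda)=0$ for $K>n$. For odd $\pi$, define $\ChSpin_\pi(\xi)$
in the same way from $\phi^\xi$, with the extra factor $2^{(K-\ell(\pi))/2}$.

Let $r=(r_2,r_3,\dots)$ be a finitely supported complex sequence. For a
symmetric function $F$ we write $F(r)$ for its value at $p_1=1$ and $p_k=r_k$,
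$k\geq2$. Let $\hook(\lambda)$ be the product of the hook lengths. By the
Frobenius formula,
\[
Z_\lambda(r):=\hook(\lambda)\,s_\lambda(r)
=\sum_\pi\Ch_\pi(\lambda)\frac{r_\pi}{z_\pi}.
\]
Here $\pi$ runs over partitions with no part $1$, $r_\pi=\prod_{k\in\pi}r_k$,
and $z_\pi=\prod_k k^{m_k}m_k!$, where $m_k$ is the multiplicity of $k$.

Define $Z^{\mathrm{spin}}_\xi$ by the same sum with $\ChSpin_\pi(\xi)$ and odd
$\pi$. The \emph{double} $D(\xi)$ is the diagram with $a_i=\xi_i$ and
$b_i=\xi_i-1$. By \cite[Theorem 3.1]{MS}, for odd $\pi$ the number
$\Ch_\pi(D(\xi))$ is the sum of $\ChSpin_{\pi'}(\xi)\ChSpin_{\pi''}(\xi)$ over
the $2^{\ell(\pi)}$ ways to distribute the parts of $\pi$ between $\pi'$ and
$\pi''$. Equivalently,
\begin{equation}\label{eq:square}
Z^{\mathrm{spin}}_\xi(r)^2=Z_{D(\xi)}(r)\qquad\text{if }r_2=r_4=\dots=0.
\end{equation}

\subsection{The key inequality}

Given $r$, define for $z,y>0$
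\begin{gather*}
V(z)=\sum_{k\geq2}\frac{|r_k|z^k}{k},\qquad v(z)=\frac{V(z)}{z},\\
G(y)=\min_{w>0}\left[w-1-\log w+\frac{V(wy)}{y}\right].
\end{gather*}
We will often use that $v(z)+v(z')\leq v(z+z')$, and that
$V(\theta z)\geq\theta^2V(z)$ and $v(\theta z)\geq\theta v(z)$ for
$\theta\geq1$. The generating series of the complete and elementary symmetric
functions give
\begin{equation}\label{eq:he}
|h_m(r)|,\ |e_m(r)|\leq z^{-m}e^{z+V(z)}\qquad\text{for all }z>0.
\end{equation}
Optimizing over $z$ shows that $G(y)$ is the natural bound, per box, for
$\log|Z_\lambda|$ when $\lambda$ is a single row of length $y$.

\begin{lemma}\label{lem:G}
Let $r\neq0$. The minimum defining $G(y)$ is attained at a unique point $w(y)$.
\begin{enumerate}
\item[(a)] $w(y)$ decreases continuously from $1$ to $0$, and $z(y)=yw(y)$
increases. Moreover $V'(z(y))=1/w(y)-1$.
\item[(b)] $V(z(y))/y\leq G(y)\leq v(y)$.
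\item[(c)] $G(y')-G(y)\geq\frac12(1-w(y))\log(y'/y)$ for $y'\geq y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The minimized function is strictly convex. Its critical point solves
$w+\sum_k|r_k|w^ky^{k-1}=1$, that is, $z+zV'(z)=y$. This gives (a). For (b), use
$w-1-\log w\geq0$ and the trial value $w=1$. Finally,
\[ yG'(y)=\sum_k\Big(1-\frac1k\Big)|r_k|w(y)^ky^{k-1}\geq\frac{1-w(y)}2, \]
which together with (a) gives (c).
\end{proof}

One may think of $1-w(y)$ as the fraction of a row of length $y$ which is
occupied by non-trivial cycles.

\begin{theorem}[The key inequality]\label{thm:key}
For every $\eps>0$ there is $C$ such that, for all $r$ and every
$\lambda\vdash n$ with coordinates $(c_i)$,
\[ \log|Z_\lambda(r)|\leq\sum_i c_i\,G\big((1+\eps)c_i+C\sqrt n\big). \]
\end{theorem}

It is essential that there is no additive error term, because the permutation
may move far fewer than $n$ points.

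\subsection{Proof of Theorems~\ref{thm:linear} and \ref{thm:spin}}

\begin{proof}[Proof, assuming Theorem~\ref{thm:key}]
Put $y_i=(1+\eps)c_i+C\sqrt n$ and $P_k=\sum_ic_iw_i^ky_i^{k-1}$. Using $w_i$ as
the trial value in $G(y_i)$, we get
\[
|Z_\lambda(r)|\leq e^{P_1-n}\prod_iw_i^{-c_i}\cdot
\exp\sum_{k\geq2}\frac{|r_k|P_k}{k}.
\]
Write $\pi=\bar\pi\cup1^f$, where $\bar\pi\vdash K=n-f$ has no part $1$. Set to
zero the variables which do not occur in $r_{\bar\pi}$. Cauchy's estimate on the
circles $|r_k|=km_k/P_k$ gives
\[
|\Ch_{\bar\pi}(\lambda)|\leq\Lambda\,e^{P_1-n}\prod_iw_i^{-c_i}
\prod_{k\in\bar\pi}P_k,\qquad
\Lambda=\prod_{k\geq2}\frac{m_k!\,e^{m_k}}{m_k^{m_k}}.
\]
The quantity $U=\prod_iw_i^{-c_i}\prod_{k\in\pi}(P_k/n^k)$ does not change when
all weights are multiplied by the same number. We may therefore assume that
$P_1=f$; for $f=0$ we let $P_1\to0$. We obtain
\[
\left|\frac{\chi^\lambda(\pi)}{\chi^\lambda(1^n)}\right|\leq
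\Lambda\,U\,\frac{f!\,e^f/f^f}{n!\,e^n/n^n}\leq\Lambda\,U,
\]
since $m!\,e^m/m^m$ increases with $m$. This number is at most
$e\sqrt m\leq e^{\sqrt m}$ for $m\geq1$. By the Cauchy--Schwarz inequality,
$\log\Lambda\leq\sum_{k\geq2}\sqrt{m_k}\leq\sqrt{K\log K}$ for $K\geq2$. As
$K\leq2\|\pi\|$, we get $\Lambda=O_\eps\big((1+\eps)^{\|\pi\|}\big)$. This
proves Theorem~\ref{thm:linear} after a change of $\eps$ and $C$.

The diagram $D(\xi)$ has $2n$ boxes and coordinates $\xi_i\pm\frac12$. Since $G$
is nondecreasing, \eqref{eq:square} and Theorem~\ref{thm:key} give
\[
\log|Z^{\mathrm{spin}}_\xi(r)|\leq\sum_i\xi_i\,G\big((1+\eps)\xi_i+C'\sqrt n\big)
\]
when the even variables vanish. The same argument now proves
Theorem~\ref{thm:spin}.
\end{proof}

\subsection{The Giambelli matrix}

Consider the $d\times d$ matrix
\[ M(r)=\big[a_i!\,b_j!\,s_{(a_i|b_j)}(r)\big], \]
where $(a|b)$ is the hook with arm $a$ and leg $b$. Then
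$M(0)=[1/(a_i+b_j+1)]$ is a Cauchy matrix. The Giambelli formula
\cite[I.3, Example 9]{Mac} reads
\begin{equation}\label{eq:giambelli}
Z_\lambda(r)=\det M(r)/\det M(0).
\end{equation}
It gives a rough form of the key inequality. Estimates of this kind, obtained
one diagonal hook at a time, are in the spirit of \cite{LS}.

\begin{lemma}\label{lem:rough}
Let $\lambda\vdash n$. With $c=a_i+\frac12$ and $c'=b_j+\frac12$ we have
\begin{equation}\label{eq:entry}
|M(r)_{ij}|\leq O(c+c')\,e^{cG(c)+c'G(c')}.
\end{equation}
Furthermore $\det M(0)\geq e^{-O(d\sqrt n)}$, and
\begin{equation}\label{eq:rough}
\log|Z_\lambda(r)|\leq O(d\sqrt n)+\sum_ic_iG(c_i).
\end{equation}
\end{lemma}

\begin{proof}
Transposition only changes signs of the $r_k$, so for \eqref{eq:entry} we may
assume that $a=a_i\geq b=b_j$, and also that $r\neq0$. In
$s_{(a|b)}=\sum_{m=0}^b(-1)^mh_{a+1+m}e_{b-m}$ apply \eqref{eq:he} with the
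radius $z=z(c)$ for $h$ and $z'=z(c')\leq z$ for $e$. Each term is at most
\[
z^{-c}(z')^{-c'}e^{z+V(z)+z'+V(z')}
=(e/c)^c(e/c')^{c'}e^{cG(c)+c'G(c')}.
\]
By Stirling's formula $a!\,(e/c)^c$ and $b!\,(e/c')^{c'}$ are bounded, so
\eqref{eq:entry} follows.

Next,
\[
\det M(0)=\frac{\prod_{i<j}(a_i-a_j)(b_i-b_j)}{\prod_{i,j}(a_i+b_j+1)}.
\]
The numerator is at least $\prod_{i<j}(j-i)^2\geq d^{d^2}e^{-O(d^2)}$. The
denominator is at most $(n/d)^{d^2}$, because its factors have mean $n/d$. So
\[ -\log\det M(0)\leq d^2\log(n/d^2)+O(d^2)=O(d\sqrt n). \]
Expanding $\det M(r)$ into $d!$ terms now gives \eqref{eq:rough}.
\end{proof}

\section{Maps and a zero-free region}\label{sec:zeros}

Controlling a partition function through its zeros is a familiar method, see
\cite{Barvinok}. Here we need a zero-free polydisc with the right exponential
rate in $k$. As in \cite{FS}, we estimate the Stanley character formula term by
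term. This works only for the first terms of $\log Z_\lambda$, but they suffice
to construct an approximate inverse of $M(r)$.

We write $s\circ r$ for the sequence $(s^kr_k)$.

\subsection{Stanley character formula}

A pair $\sigma_1,\sigma_2\in\Sym{K}$ defines an oriented bicolored map with $K$
labelled edges. Its white vertices, black vertices and faces are the cycles of
$\sigma_1$, $\sigma_2$ and $\sigma_1\sigma_2$. A \emph{coloring} assigns a column
to each white vertex and a row to each black vertex, and hence a box to each
edge. Let $N_{\sigma_1,\sigma_2}(\lambda)$ count the colorings for which all
these boxes lie in $\lambda$. The Stanley character formula
(\cite[Theorem 2]{FS}, \cite[Theorem 1.3]{MS}) states that
\[
\Ch_\pi(\lambda)=\sum_{\sigma_1\sigma_2=\sigma}
\operatorname{sgn}(\sigma_1)\,N_{\sigma_1,\sigma_2}(\lambda)
\]
for any permutation $\sigma$ of cycle type $\pi$. The summands are
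multiplicative over connected components. By the exponential formula, with
$r_1=0$,
\begin{equation}\label{eq:log}
\log Z_\lambda(s\circ r)=\sum_{K\geq1}\frac{s^K}{K!}
\sum_{\substack{\sigma_1,\sigma_2\in\Sym{K}\\ \text{transitive}}}
\operatorname{sgn}(\sigma_1)\,N_{\sigma_1,\sigma_2}(\lambda)\,
r_{\operatorname{type}(\sigma_1\sigma_2)}.
\end{equation}
Each connected bicolored map with a root edge corresponds to $(K-1)!$
transitive pairs in which the root has the label $1$.

\begin{lemma}\label{lem:maps}
There are at most $25^K(2K)^{2g}$ connected rooted oriented bicolored maps with
$K$ edges and genus $g$.
\end{lemma}

\begin{proof}
Choose a spanning tree $T$, and among the other edges a set $T^*$ dual to a
spanning tree of the dual map. There remains a set $X$ of $2g\leq K$ edges. The
map $T\cup X$ has one face, in which the edges of $T^*$ are non-crossing chords.

Walk around $T$ from the root and record one of five letters for each of the
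$2K$ half-edges: first or second visit to an edge of $T$; half-edge of $X$;
opening or closing end of a chord, in the order along the face of $T\cup X$.
This word and the pairing of the $4g$ half-edges of $X$ determine the map. There
are at most $(4g)^{2g}$ pairings.
\end{proof}

\begin{lemma}\label{lem:truncated}
For every $\rho>1$ there is $\delta\in(0,1)$ with the following property. Let
$\mu\subseteq\lambda$, where $\lambda_1,\lambda_1'\leq H$ and $\lambda$ has
$d\leq\delta H$ diagonal boxes. Let $\eta\leq\delta$ and
$|r_k|\leq\eta(\rho H)^{1-k}$ for all $k$. Write
\[ \log Z_\lambda(s\circ r)-\log Z_\mu(s\circ r)=\sum_KF_Ks^K. \]
Then $\sum_{K\leq\delta H/4}|F_K|\leq2\eta\,|\lambda/\mu|/\delta$.
\end{lemma}

\begin{proof}
A coloring counted for $\lambda$ but not for $\mu$ sends some edge to
$\lambda/\mu$. By \eqref{eq:log}, $|F_K|$ is at most the sum of
$\eta^\ell(\rho H)^{\ell-K}$ over connected rooted maps with $K$ edges and over
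their colorings in $\lambda$ which send the root edge to $\lambda/\mu$. Here
$\ell$ is the number of faces.

Call a vertex \emph{big} if its color exceeds $d$. No two big vertices are
adjacent. Delete all big leaves which are not endpoints of the root edge, and
call the result the \emph{core}. It has the same genus $g$ and the same $\ell$,
and it has $E$ edges with $\ell\leq E\leq K$. The colored map is recovered by
inserting a sequence of leaves in each of the $2E$ corners of the core. A leaf
has at most $H$ colors and carries the weight $1/(\rho H)$. So the maps with a
given colored core have total weight at most
\[ \eta^\ell H^{\ell-E}(1-1/\rho)^{-2E}. \]

We now count the colorings of a given core. The root edge has $|\lambda/\mu|$
choices. By Euler's formula there are $E-\ell-2g$ vertices outside the root
edge. The big ones among them are pairwise non-adjacent and have degree at
least $2$, so there are at most $E/2$ of them. Each of the others has at most
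$\delta H$ colors. The number of colorings is therefore at most
\[ |\lambda/\mu|\;2^E\,H^{E-\ell-2g}\,\delta^{E/2-\ell-2g}. \]

Choose $\delta$ with $50\sqrt\delta\,(1-1/\rho)^{-2}\leq\frac12$. Since
$(\eta/\delta)^\ell\leq\eta/\delta$, Lemma~\ref{lem:maps} gives
\[
\sum_{K\leq\delta H/4}|F_K|\leq|\lambda/\mu|\,\frac{\eta}{\delta}
\sum_{1\leq E\leq\delta H/4}2^{-E}\sum_{g\geq0}
\Big(\frac{2E}{\delta H}\Big)^{2g}\leq\frac{2\eta\,|\lambda/\mu|}{\delta}.
\qedhere
\]
\end{proof}

\subsection{The zero-free region}

\begin{proposition}\label{prop:zeros}
For every $\eps>0$ there are $\eta\in(0,1)$ and $A$ with the following property.
Let $|\lambda|\leq n$, $H\geq\max(\lambda_1,\lambda_1',A\sqrt n)$ and
$R=(1+\eps)H$. Then $Z_\lambda(r)\neq0$ whenever $|r_k|\leq\eta R^{1-k}$ for all
$k$. Moreover, for all $r$ and $k\geq2$,
\begin{equation}\label{eq:growth}
\log|Z_\lambda(r)|\leq nV'(R)/\eta,\qquad
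|\Ch_k(\lambda)|\leq knR^{k-1}/\eta.
\end{equation}
\end{proposition}

\begin{proof}
Let $\rho=\sqrt{1+\eps}$ and take $\delta$ from Lemma~\ref{lem:truncated}.
Assume $\eta\leq\delta/\rho$ and $A\geq1/\delta$, so that
$d\leq H/A\leq\delta H$. In this proof $o(1)$ denotes a quantity which tends to
$0$ as $A\to\infty$, uniformly in the other data. Note that $H\geq A$.

Let $|r_k|\leq\eta R^{1-k}$ and put $M_s=M(s\circ r)$. For $|s|\leq\rho$ we have
\begin{equation}\label{eq:scaled}
|s^kr_k|\leq\eta\rho\,(\rho H)^{1-k}.
\end{equation}
By \eqref{eq:entry} and Lemma~\ref{lem:G}(b), on this disc the entries of $M_s$
have modulus at most $\exp\big((O_\eps(\eta)+o(1))H\big)$.

Let $\lambda^{ij}\subseteq\lambda$ be the diagram obtained by omitting $a_i$ and
$b_j$ from the Frobenius notation. Then $|\lambda/\lambda^{ij}|\leq2H$. By
Cramer's rule and \eqref{eq:giambelli}, as power series in $s$,
\[
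(M_s^{-1})_{ji}=(M_0^{-1})_{ji}\,
\frac{Z_{\lambda^{ij}}(s\circ r)}{Z_\lambda(s\circ r)}.
\]
The inverse of the Cauchy matrix satisfies
\[
|(M_0^{-1})_{ji}|=(a_i+b_j+1)\prod_{l\neq i}\frac{a_l+b_j+1}{|a_l-a_i|}
\prod_{l\neq j}\frac{a_i+b_l+1}{|b_l-b_j|}.
\]
We have $\prod_{l\neq i}|a_l-a_i|\geq(i-1)!\,(d-i)!\geq(d-1)!/2^{d-1}$, and
likewise for the $b_l$. Hence
\[
|(M_0^{-1})_{ji}|\leq2H\left(\frac{(4H)^{d-1}}{(d-1)!}\right)^2
\leq2H(4eA)^{2H/A}=e^{o(1)H}.
\]

Let $Q_s$ be the Taylor polynomial of $M_s^{-1}$ of degree
$\lfloor\delta H/4\rfloor$. It involves only those coefficients of
$\log(Z_{\lambda^{ij}}/Z_\lambda)$ which are estimated in
Lemma~\ref{lem:truncated}. By \eqref{eq:scaled} that lemma applies to
$\rho\circ r$. It shows that for $|s|\leq\rho$ the entries of $Q_s$ have modulus
at most $\exp\big((4\eta\rho/\delta+o(1))H\big)$.

The polynomial matrix $M_sQ_s-I$ vanishes at $s=0$ to an order greater than
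$\delta H/4$. By the Schwarz lemma, the entries of $M_1Q_1-I$ have modulus at
most
\[ \rho^{-\delta H/4}\exp\big((O_\eps(\eta)+o(1))H\big). \]
Recall that $\delta$ depends only on $\eps$. For small $\eta$ and large $A$ the
last quantity is less than $1/H\leq1/d$. Then $M_1Q_1$ is invertible, and
$Z_\lambda(r)\neq0$ by \eqref{eq:giambelli}.

Now let $r$ be arbitrary. The polynomial $s\mapsto Z_\lambda(sr)$ has degree at
most $n$ and equals $1$ at $s=0$. It has no zeros with $|s|V'(R)\leq\eta$,
because $V'(R)=\sum_k|r_k|R^{k-1}$. So it is a product of at most $n$ factors
$1+\beta s$ with $|\beta|\leq V'(R)/\eta$. Its value at $s=1$ gives the first
inequality in \eqref{eq:growth}. Its linear coefficient, when only one $r_k$ is
non-zero, gives the second.
\end{proof}

\section{Removing long rows and columns}\label{sec:peel}

By a \emph{line} of a diagram we mean a row or a column.

\begin{lemma}\label{lem:peel}
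For every $\gamma\in(0,1)$ there is $A$ with the following property. Let
$|\lambda|\leq n$ and $t\geq A\sqrt n$. Let $L_1\geq\dots\geq L_J$ be the lengths
of the lines of $\lambda$ which are longer than $t$, and let $c_1,\dots,c_J$ be
their coordinates. Let $\nu$ be the diagram left when these lines are deleted.
Suppose that $z_1\geq\dots\geq z_J\geq(1+\gamma)t$ and $z_i\leq2L_i$. Then for
all $r$
\[
\log|Z_\lambda(r)|\leq\sum_{i=1}^J\Big[\gamma L_i+z_i-c_i+c_i\log\frac{c_i}{z_i}
+V(z_i)\Big]+\max_{\mu\subseteq\nu}\log|Z_\mu(r)|.
\]
\end{lemma}

\begin{proof}
Assume $J\geq1$. Delete the lines in the given order, breaking ties so that the
deleted line is always the current first row or first column. We get diagrams
$\lambda=\lambda^0,\lambda^1,\dots,\lambda^J=\nu$. Put
$u_i=|\lambda^{i-1}|-|\lambda^i|$. There are at most $n/t$ long rows and at most
$n/t$ long columns. So the long lines meet the diagonal, and
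\begin{equation}\label{eq:close}
u_i,\,c_i\in[L_i-n/t,\,L_i],\qquad n/t\leq L_i/A^2.
\end{equation}

\emph{Step 1. Expansion.} Bernstein's formula \cite[I.5, Example 29]{Mac}
states that
\[
s_{(a,\kappa_1,\kappa_2,\dots)}=\sum_{\kappa/\kappa^-\text{ a vertical strip}}
(-1)^{|\kappa/\kappa^-|}\,h_{a+|\kappa/\kappa^-|}\,s_{\kappa^-}.
\]
There is a transposed formula for the first column, with $e$ and horizontal
strips. We apply these formulas $J$ times, using at step $i$ the row or the
column version according to the type of the $i$-th line. This writes $s_\lambda$
as a sum of terms
\[ \pm\,g_1\cdots g_J\,s_{\mu^J} \]
indexed by sequences $\lambda=\mu^0,\mu^1,\dots,\mu^J$. Here $g_i$ is $h_{m_i}$
or $e_{m_i}$, with $m_i=|\mu^{i-1}|-|\mu^i|$. There are $e^{O(\sqrt n)}$
diagrams with at most $n$ boxes, so there are $e^{O(J\sqrt n)}$ terms.

Deleting the first row, or the first column, of two diagrams which differ by a
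strip leaves two diagrams which differ by a strip. By induction, $\mu^i$ is
obtained from $\lambda^i$ by removing $i$ strips, each vertical or horizontal.
In particular $\sum_{l\leq i}(m_l-u_l)=|\lambda^i/\mu^i|\geq0$. Write
$\mu=\mu^J$. Since the $z_i$ decrease, \eqref{eq:he} and summation by parts give
\begin{equation}\label{eq:step1}
|g_1(r)\cdots g_J(r)|\leq z_J^{-|\nu/\mu|}\prod_iz_i^{-u_i}e^{z_i+V(z_i)}.
\end{equation}

\emph{Step 2. Hooks in the long lines.} Suppose that the $i$-th line is a row.
Let $u=u_i\geq2\sqrt n$, and let $l_1,\dots,l_u$ be the leg lengths of its boxes
in $\lambda^{i-1}$. Then
\[
\frac{\hook(\lambda^{i-1})}{\hook(\lambda^i)}
=u!\prod_{j=1}^u\Big(1+\frac{l_j}{u-j+1}\Big).
\]
The factors with $u-j+1>\sqrt n$ contribute at most $e^{\sqrt n}$, since
$\sum_jl_j\leq n$. For the others $j>\sqrt n$ and hence $l_j\leq\sqrt n$, so
they contribute at most $4^{\sqrt n+1}$. Columns are treated in the same way.
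Thus
\begin{equation}\label{eq:step2}
\hook(\lambda)/\hook(\nu)\leq e^{O(J\sqrt n)}\prod_iu_i!.
\end{equation}

\emph{Step 3. Strips.} Let $\kappa\subseteq\nu$ and $z=(1+\gamma)t$. The sum of
$z^{-|\kappa/\kappa^-|}/\hook(\kappa^-)$ over horizontal strips
$\kappa/\kappa^-$ is the value of $s_\kappa$ at $p_1=1+1/z$ and $p_k=z^{-k}$,
$k\geq2$. For vertical strips the same holds with $p_k=(-1)^{k-1}z^{-k}$. By
homogeneity this value is
\[
(1+1/z)^{|\kappa|}\,Z_\kappa(r')/\hook(\kappa),\qquad |r'_k|\leq z^{-k}.
\]
All lines of $\kappa$ have length at most $t$. Apply \eqref{eq:growth} with
$H=t$ and $R=(1+\gamma/2)t$, noting that
$\sum_k|r'_k|R^{k-1}\leq2/(\gamma t)$. For each single strip we obtain
$\hook(\kappa)/\hook(\kappa^-)\leq z^{|\kappa/\kappa^-|}e^{O_\gamma(n/t)}$.
Hence
\begin{equation}\label{eq:step3}
\hook(\nu)/\hook(\mu)\leq z_J^{|\nu/\mu|}\,e^{O_\gamma(J\sqrt n)}.
\end{equation}

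\emph{Step 4. Conclusion.} Multiplying \eqref{eq:step1}, \eqref{eq:step2} and
\eqref{eq:step3}, we get
\[
|Z_\lambda(r)|\leq e^{O_\gamma(J\sqrt n)}
\prod_iu_i!\,z_i^{-u_i}e^{z_i+V(z_i)}\cdot\max_{\mu\subseteq\nu}|Z_\mu(r)|.
\]
Put $\varphi_i(x)=x\log(x/z_i)-x$. By Stirling's formula,
$\log(u_i!\,z_i^{-u_i})\leq\varphi_i(u_i)+O(\sqrt n)$. On $[L_i/2,L_i]$ we have
$|\varphi_i'|\leq\log(4L_i/t)\leq4L_i/t$. So \eqref{eq:close} gives
$|\varphi_i(u_i)-\varphi_i(c_i)|\leq4L_i/A^2$. As $\sqrt n\leq L_i/A$, all the
errors together are at most $\gamma\sum_iL_i$ when $A$ is large.
\end{proof}

\section{The bound without weights}\label{sec:unweighted}

In this section $\sum_{L}$ denotes the sum over the lengths $L$ of all lines of
the diagram under consideration.

\subsection{A single cycle}

\begin{lemma}\label{lem:cycle}
For every $\eps>0$ there is $C$ such that for $|\lambda|\leq n$ and $k\geq2$
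\[ |\Ch_k(\lambda)|\leq(1+\eps)^k\sum_LL^k+n(C\sqrt n)^{k-1}. \]
\end{lemma}

\begin{proof}
Put $\rho=1+\eps$. It is enough to prove the bound with $\rho^{2k}$ in place of
$\rho^k$. We may assume that $|\lambda|=n$ and $k\leq n$. Since
$|\Ch_k|\leq n^k$, we may also assume that $n$ is large.

Let $k>\sqrt n$. Apply \eqref{eq:growth} with
$H=\max(\lambda_1,\lambda_1',A\sqrt n)$. If $H=A\sqrt n$, the bound is at most
$n(C\sqrt n)^{k-1}$. Otherwise $H$ is the length of a line, and the bound is at
most $\rho^{2k}H^k$ because $kn/\eta\leq\rho^k$.

Let $k\leq\sqrt n$. Put
$q_j=\sum_i\big[(a_i+\frac12)^j-(-b_i-\frac12)^j\big]$. By Wassermann's formula
\cite[Proposition 3.3]{IO}, $\Ch_k(\lambda)$ is the coefficient of $s^{k+1}$ in
\[
-\frac1k\prod_{i=1}^k\big(1-(i-\tfrac12)s\big)\cdot
\exp\sum_{j\geq1}\frac{q_js^j}{j}\big(1-(1-ks)^{-j}\big).
\]
This is a polynomial in the $q_j$ without constant term. Let $Q$ be the
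polynomial obtained by taking the absolute values of its coefficients. Let $x$
be a random variable equal to the coordinate $c_i$ with probability $c_i/n$.
Then $|q_j|\leq n\,\mathbb{E}x^{j-1}$. Since
$\mathbb{E}x^i\,\mathbb{E}x^j\leq\mathbb{E}x^{i+j}$ for $i,j\geq0$, we get
\[ |\Ch_k(\lambda)|\leq\mathbb{E}\,Q(n,nx,nx^2,\dots). \]

Coefficientwise, $((1-ks)^{-j}-1)/j\leq ks(1-ks)^{-j-1}$. Put
\[
S(s)=\sum_{j\geq1}\frac{nx^{j-1}s^{j+1}}{(1-ks)^{j+1}}
=\frac{ns^2}{(1-ks)(1-(x+k)s)}.
\]
Coefficientwise we also have $(e^{kS}-1)/k\leq Se^{kS}$. Therefore
\[
Q(n,nx,\dots)\leq n\,[s^{k-1}]\frac{g(s)}{1-(x+k)s},\qquad
g(s)=\frac{e^{k^2s/2+kS(s)}}{1-ks}.
\]
The series $g$ has nonnegative coefficients, so the right-hand side is at most
$nX^{k-1}g(1/X)$ for every $X>x+k$. Take $X=x+B\sqrt n$. Then $k/X\leq1/B$ and
$S(1/X)\leq(B-1)^{-2}$, so $g(1/X)\leq\rho^k$ for large $B=B(\eps)$. We obtain
\[ |\Ch_k(\lambda)|\leq\rho^k\sum_ic_i(c_i+B\sqrt n)^{k-1}. \]
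Finally, $c_i+B\sqrt n\leq\max\big(\rho c_i,\,(1+1/\eps)B\sqrt n\big)$, and each
coordinate is at most the length of its line.
\end{proof}

\subsection{Many cycles}

\begin{proposition}\label{prop:unweighted}
For every $\eps>0$ there is $C$ such that for $|\lambda|\leq n$ and all $r$
\[ \log|Z_\lambda(r)|\leq\sum_LV\big((1+\eps)L\big)+n\,v(C\sqrt n). \]
\end{proposition}

\begin{proof}
Put $\rho=1+\eps$ and $\tau=\eps/8$. Take $\eta$ from
Proposition~\ref{prop:zeros} and put $\gamma=\eps\tau\eta/2$. Let
$A\geq\gamma^{-1/2}$ be large enough for Proposition~\ref{prop:zeros} and
Lemma~\ref{lem:peel}. Let $C\geq2\rho A/\eta$ be large enough for
Lemma~\ref{lem:cycle}. Fix $n$ and define
\[ W_\lambda(r)=\sum_LV(\rho^2L)+n\,v(C\sqrt n). \]
Let $\theta\geq0$ be the least number such that
$\log|Z_\lambda(r)|\leq\theta W_\lambda(r)$ for all $r$ and all $\lambda$ with
$|\lambda|\leq n$. It is finite by \eqref{eq:growth}, since only
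$r_2,\dots,r_n$ occur in $Z_\lambda$. We will show that
\begin{equation}\label{eq:bootstrap}
\theta\leq1+4\tau\theta.
\end{equation}
This gives $\theta\leq\rho$, and hence the proposition with $\rho^3$ and
$\rho C$ in place of $1+\eps$ and $C$.

Let $r\neq0$. Define $t_0$ by $V'(\rho t_0)=\tau\eta$, and put
$t=\max(t_0,A\sqrt n)$.

\emph{Diagrams $\mu$ with no line longer than $t$.} We claim that
\begin{equation}\label{eq:short}
\log|Z_\mu(r)|\leq(1+4\tau\theta)\,W_\mu(r).
\end{equation}
If $t=A\sqrt n$, then \eqref{eq:growth} and $k\leq2^{k-1}$ give
$\log|Z_\mu(r)|\leq n\,v(C\sqrt n)$. Otherwise $t=t_0$. By
Proposition~\ref{prop:zeros}, the function
\[ F(s)=\log Z_\mu(sr)=\sum_{j\geq1}F_js^j \]
is analytic on $|s|\leq1/\tau$. Its real part there is at most
$\theta W_\mu(r)/\tau$. Carath\'eodory's inequality gives
$|F_j|\leq2\theta W_\mu(r)\tau^{j-1}$, so
$\sum_{j\geq2}|F_j|\leq4\tau\theta W_\mu(r)$. The linear coefficient
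$F_1=\sum_k\Ch_k(\mu)r_k/k$ has modulus at most $W_\mu(r)$ by
Lemma~\ref{lem:cycle}. This proves \eqref{eq:short}.

\emph{General diagrams $\lambda$.} Apply Lemma~\ref{lem:peel} with
$z_i=(1+\gamma)L_i$. By \eqref{eq:close},
\[
z_i-c_i+c_i\log\frac{c_i}{z_i}\leq\frac{(z_i-c_i)^2}{2c_i}
\leq4\gamma^2L_i\leq\gamma L_i.
\]
So the $i$-th long line contributes at most $2\gamma L_i+V(\rho L_i)$. By
convexity,
\[
V(\rho^2L_i)-V(\rho L_i)\geq\eps L_iV'(\rho t_0)=2\gamma L_i,
\]
so this contribution is at most $V(\rho^2L_i)$. For $\mu\subseteq\nu$ we have
\[ \sum_{i=1}^JV(\rho^2L_i)+W_\mu(r)\leq W_\lambda(r). \]
Thus \eqref{eq:short} holds for $\lambda$ as well, which proves
\eqref{eq:bootstrap}.
\end{proof}

\section{Proof of Theorem~\ref{thm:key}}\label{sec:proof}

The idea is that a line pays for its own removal once a fraction $\tau$ of it is
occupied. By Lemma~\ref{lem:G}(c), multiplying its length by $1+\eps$ then
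raises the right-hand side by a fixed amount per box.

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Assume $r\neq0$, and put
\[ \rho=1+\eps,\qquad\tau=\tfrac1{16}\log\rho,\qquad\gamma=\tau^2. \]
We prove the bound with $y_i=\rho^5c_i+C\sqrt n$ as the argument of $G$, which
is enough. Define $t$ by $w(\rho^3t)=1-\tau$. Let $A$ be a large constant,
depending only on $\eps$.

\medskip
\emph{Case 1: $t\geq A\sqrt n$.} Call a line, and its coordinate, \emph{long} if
the line is longer than $t$, and \emph{short} otherwise. Apply
Lemma~\ref{lem:peel} with
\[ z_i=(1+2\tau)\,L_i\,w(\rho^3L_i). \]
By Lemma~\ref{lem:G}(a) these numbers decrease, and
$z_i\geq(1+2\tau)(1-\tau)t\geq(1+\gamma)t$. Clearly $z_i\leq2L_i$.

We first bound $Z_\mu$ for $\mu\subseteq\nu$, using
Proposition~\ref{prop:unweighted} with $\rho_0=\rho^{1/4}$ in place of
$1+\eps$. The lines of $\mu$ are contained in distinct short lines of $\lambda$.
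For a suitable $B=B(\eps)$, a line of length $L>B\sqrt n$ has a coordinate
$c\geq L/\rho_0$, and then
\[ V(\rho_0L)\leq\rho_0^2c\,v(\rho_0^2c)\leq c\,v(\rho c). \]
The remaining lines contribute at most $2\rho_0n\,v(\rho_0B\sqrt n)$ in total.
Hence, with a constant $C_1=C_1(\eps)$ which does not depend on $A$,
\begin{equation}\label{eq:rest}
\log|Z_\mu(r)|\leq\sum_{c\text{ short}}c\,v(\rho c)+n\,v(C_1\sqrt n).
\end{equation}
We share the last term among all coordinates, giving $c\,v(C_1\sqrt n)$ to the
coordinate $c$.

\emph{Short coordinates.} Put $y=\rho c+C_1\sqrt n$. The contribution of $c$ is
at most $c\,v(y)$. For large $A$ we have $y\leq\rho^2t$, so
$w=w(\rho y)\geq1-\tau$. By Lemma~\ref{lem:G}(b),
\[ G(\rho y)\geq\frac{V(w\rho y)}{\rho y}\geq w^2\rho\,v(y)\geq v(y). \]
So the contribution is at most $c\,G(\rho^2c+\rho C_1\sqrt n)$.

\emph{Long coordinates.} Omit the index $i$, and put $y=\rho^3L$ and $w=w(y)$.
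Then $z=\kappa wc$, where $\kappa=(1+2\tau)L/c$ lies in $[1,1+3\tau]$ for large
$A$. Since $w\leq1$,
\[
z-c+c\log\frac cz\leq c\,(w-1-\log w)+c\,(\kappa-1-\log\kappa),
\]
and $\kappa-1-\log\kappa\leq5\tau^2$. Also
\[
V(z)\leq\Big(\frac{1+2\tau}{\rho^3}\Big)^2V(wy)\leq c\,\frac{V(wy)}{y},
\qquad \gamma L\leq2\tau^2c.
\]
It remains to bound the share from \eqref{eq:rest}. Put $z_0=z(\rho^3t)\geq t$.
By Lemma~\ref{lem:G}(a), $v(t)\leq v(z_0)\leq V'(z_0)/2\leq\tau$. So
$v(C_1\sqrt n)\leq C_1\tau/A\leq\tau^2$ for large $A$.

Altogether the contribution of $c$ is at most $c\,(G(y)+8\tau^2)$. We have
$1-w(y)\geq\tau$ and $8\tau^2=\frac\tau2\log\rho$. By Lemma~\ref{lem:G}(c) the
contribution is at most $c\,G(\rho y)\leq c\,G(\rho^5c)$. This completes Case~1,
for any $C\geq\rho C_1$.

\medskip
\emph{Case 2: $t<A\sqrt n$.} Let $B\geq\rho^3A$ be a new constant. Then
$1-w(y)\geq\tau$ for all $y\geq B\sqrt n$. Let $m$ be the sum of the coordinates
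which are at most $B\sqrt n$. For such a coordinate
$G(y_i)-G(c_i)\geq G(C\sqrt n)-G(B\sqrt n)$, and for the others $y_i\geq\rho c_i$.
If $C\geq\rho B$, Lemma~\ref{lem:G}(c) gives
\begin{equation}\label{eq:gain}
\sum_ic_i\big(G(y_i)-G(c_i)\big)\geq
\frac\tau2\Big(n\log\rho+m\log\frac{C}{\rho B}\Big).
\end{equation}
At most $\sqrt n/B$ coordinates exceed $B\sqrt n$. There are at most $2\sqrt m$
others, because each half-integer occurs at most twice. So
\[ d\sqrt n\leq\frac{n}{2B}+\sqrt{mn}\leq\frac nB+\frac{Bm}{2}. \]
Choose first $B$ and then $C$ large. Then the right-hand side of \eqref{eq:gain}
exceeds the error term $O(d\sqrt n)$ in \eqref{eq:rough}, and the theorem
follows.
\end{proof}

\section{Proof of Corollary~\ref{cor:norms}}\label{sec:norms}

\begin{proof}[Proof of Corollary~\ref{cor:norms}]
\emph{The lower bound.} Let $\mu\subseteq\lambda$ have $m$ boxes. The
restriction of $\chi^\lambda$ to $\Sym{m}$ contains $\chi^\mu$ with multiplicity
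$f^{\lambda/\mu}$. So its $L^2$ norm, and hence its $L^q$ norm, is at least
$f^{\lambda/\mu}$. The subgroup $\Sym{m}$ has measure at least $n^{-(n-m)}$,
which gives the lower bound.

\emph{The upper bound.} Let $x_i>0$. Apply Theorem~\ref{thm:linear} with
$\eps=1$ and $w_i=nx_i/(\kappa_ic_i)$, where $\kappa_i=2+C\sqrt n/c_i$. There
are at most $2\sqrt n$ coordinates, so $\prod_i\kappa_i^{c_i}=e^{O(n)}$. A
standard tableau is determined by the sets of entries in its arms, taken with
the diagonal boxes, and in its legs. Hence
$f^\lambda\leq e^{O(n)}\prod_i(n/c_i)^{c_i}$, and we obtain
\begin{equation}\label{eq:crude}
|\chi^\lambda(\pi)|\leq e^{O(n)}\prod_ix_i^{-c_i}\prod_{k\in\pi}\sum_ix_i^k.
\end{equation}

Let $N=\lceil n^{1/q}\rceil$, and let $H_j=a_j+b_j+1$ be the diagonal hook
lengths. Summing over $\sigma\in\Sym{n}$ with $\ell(\sigma)$ cycles, we have
\begin{equation}\label{eq:cycles}
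\frac1{n!}\sum_\sigma(4N)^{q\ell(\sigma)}\leq
\frac{8^{qn}}{n!}\sum_\sigma n^{\ell(\sigma)}\leq8^{qn}4^n.
\end{equation}
If $d\leq2N$, take all $x_i=1$. Then $\|\chi^\lambda\|_q\leq e^{O(n)}$, and the
choice $\mu=\lambda$ finishes the proof.

Otherwise choose $t$ with $\sum_j\min(1,H_j/t)=2N$. Give both coordinates of the
$j$-th hook the value $x=\min(1,H_j/t)$. By \eqref{eq:crude} and
\eqref{eq:cycles},
\[ \|\chi^\lambda\|_q\leq e^{O(n)}\prod_{H_j\leq t}(t/H_j)^{H_j}. \]
Let $J=\min(N,\#\{j:H_j>t\})$, and let $\mu$ be the union of the first $J$
diagonal hooks. Then $\lambda/\mu$ is a translate of a Young diagram, and its
size satisfies $m\geq Nt$. The bound on the Cauchy determinant in
Lemma~\ref{lem:rough}, applied to this diagram, gives
$f^{\lambda/\mu}\geq e^{-O(n)}\,m!/\prod_{j>J}a_j!\,b_j!$. Thus
\[
\frac{f^{\lambda/\mu}}{n^{m/q}}\geq e^{-O(n)}
\prod_{j>J}\Big(\frac{m}{NH_j}\Big)^{H_j}.
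\]
A factor with $H_j\leq t$ is at least $(t/H_j)^{H_j}$. If $j>J$ and $H_j>t$,
then $J=N$ and so $H_j\leq n/N$. The product of these factors is at least
$(m/n)^m\geq e^{-n}$. This proves the upper bound.
\end{proof}

\begin{thebibliography}{OTT25}

\bibitem[Bar16]{Barvinok}
A.~Barvinok, \emph{Combinatorics and complexity of partition functions},
Springer, 2016.

\bibitem[Bia98]{Biane}
P.~Biane, \emph{Representations of symmetric groups and free probability},
Adv. Math. \textbf{138} (1998), 126--181.

\bibitem[F\'S11]{FS}
V.~F\'eray and P.~\'Sniady, \emph{Asymptotics of characters of symmetric groups
related to Stanley character formula}, Ann. of Math. \textbf{173} (2011),
887--906.

\bibitem[IO02]{IO}
V.~Ivanov and G.~Olshanski, \emph{Kerov's central limit theorem for the
Plancherel measure on Young diagrams}, in: Symmetric functions 2001: surveys of
developments and perspectives, Kluwer, 2002, 93--151.

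\bibitem[LM23]{LM}
N.~Lifshitz and A.~Marmor, \emph{Bounds for characters of the symmetric group:
a hypercontractive approach}, arXiv:2308.08694.

\bibitem[LS08]{LS}
M.~Larsen and A.~Shalev, \emph{Characters of symmetric groups: sharp bounds and
applications}, Invent. Math. \textbf{174} (2008), 645--687.

\bibitem[Mac95]{Mac}
I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, second
edition, Oxford University Press, 1995.

\bibitem[M\'S18]{MS}
S.~Matsumoto and P.~\'Sniady, \emph{Linear versus spin: representation theory
of the symmetric groups}, arXiv:1811.10434.

\bibitem[Naz92]{Nazarov}
M.~Nazarov, \emph{Projective representations of the infinite symmetric group},
Adv. Soviet Math. \textbf{9} (1992), 115--130.

\bibitem[OTT25]{OTT}
S.~Olesker-Taylor, L.~Teyssier and P.~Th\'evenin, \emph{Sharp character bounds
and cutoff for symmetric groups}, arXiv:2503.12735.

\bibitem[Roi96]{Roichman}
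Y.~Roichman, \emph{Upper bound on the characters of the symmetric groups},
Invent. Math. \textbf{125} (1996), 451--485.

\bibitem[R\'S08]{RS}
A.~Rattan and P.~\'Sniady, \emph{Upper bound on the characters of the symmetric
groups for balanced Young diagrams and a generalized Frobenius formula},
Adv. Math. \textbf{218} (2008), 673--695.

\bibitem[Tey25]{T25}
L.~Teyssier, \emph{Bounds on skew dimensions and characters of symmetric groups
via thick hook decompositions}, arXiv:2508.06770.

\bibitem[Tey26]{T26}
L.~Teyssier, \emph{River ribbon tableaux and symmetric group characters},
arXiv:2610.18239.

\bibitem[VK81]{VK}
A.~M.~Vershik and S.~V.~Kerov, \emph{Asymptotic theory of characters of the
symmetric group}, Funct. Anal. Appl. \textbf{15} (1981), 246--255.

\end{thebibliography}

\end{document}
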